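\documentclass[a4paper]{article}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Gt}{\Gamma_{\mathrm{tot}}}

\begin{document}

\title{Limits of stationary entanglement under arbitrary amplification and non-symmetric amplitude damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A system of $N$ bosonic modes with damping rates $\Gamma_j$ and thermal noise $\overline n$ is studied, the Hamiltonian being left free. Some stable quadratic Hamiltonian entangles given groups of modes in the final state if and only if $\overline n+\frac12<\sum_j\Gamma_j/(\Gamma_1+\Gamma_2)$, where $1,2$ is the least damped pair of modes from different groups. The supremum of the logarithmic negativity between a mode and a group of modes is found exactly, and a separability condition is given for strong amplification. For arbitrary nonlinear Hamiltonians, the 3 dB limit on the stationary squeezing of one mode is proved, and the largest stationary relative entropy of entanglement of two modes is determined up to an additive constant.
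\end{abstract}

\section{Introduction}

Entanglement stored in lossy modes survives only if a Hamiltonian keeps restoring it. A stronger amplifier restores it faster, but eventually makes the system unstable. It is therefore natural to ask how much entanglement can be maintained, and at how much noise, when the damping is given and the Hamiltonian may be chosen at will.

Answers are known for particular systems. Chen, Jiang and Chen \cite{Chen} solved the two-mode symmetric amplifier with non-symmetric damping, and observed numerically that weak amplification gives entanglement only below half a thermal photon. Linowski, Gneiting and Rudnicki \cite{Linowski} argued that the logarithmic negativity of two damped modes with a quadratic Hamiltonian is at most $\ln2$. They proved this for correlation matrices in standard form, in two special families and for equal rates. Wang and Clerk \cite{Wang} exceeded $\ln 2$ with a third mode, and Massel \cite{Massel} bounded the squeezing and entanglement of two- and three-mode schemes of this kind. The multi-mode separability condition of \cite{Li} depends on the coupling strength. Here we optimize over all Hamiltonians, for any number of modes and any rates. Our starting point, that the dissipator alone must preserve whatever the Hamiltonian cannot change, is taken from the theory of stabilizable states \cite{Sauer,Rudnicki,Spectral}.

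The master equation is ($\hbar=1$)
\begin{equation}
\frac{d\rho}{dt}=-i[H,\rho]+\sum_L\Big(L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}\Big), \label{master}
\end{equation}
where $H$ is time independent and $L$ runs over $\sqrt{\Gamma_j(\overline n_j+1)}\,a_j$ and $\sqrt{\Gamma_j\overline n_j}\,a_j^\dagger$, with $\Gamma_j>0$, $j=1,\dots,N$. Denote
\[
\theta_j=2\overline n_j+1,\qquad D_j=\theta_j\Gamma_j,\qquad \Gt=\sum_{j=1}^N\Gamma_j .
\]
Let $a_j=(x_j+ip_j)/\sqrt2$ and $r=(x_1,p_1,\dots,x_N,p_N)^T$, so that $[r_k,r_l]=J_{kl}$ with $J=i\Omega$ and $\Omega$ the symplectic form. The correlation matrix (CM) is $V_{kl}=\langle\{r_k-\langle r_k\rangle,r_l-\langle r_l\rangle\}\rangle$. It equals $I$ for the vacuum.

Two or more disjoint groups of modes are called the parties, and $S$ is their union. The remaining modes, if any, are auxiliary and are traced out. We call $V$ separable if its submatrix $V_S$ satisfies $V_S\ge\bigoplus_l\sigma_l$, with one CM $\sigma_l$ for each party. For a Gaussian state this is equivalent to full separability \cite{Werner}. The modes are labelled so that $1$ and $2$ lie in different parties, $\Gamma_1+\Gamma_2$ is minimal among such pairs, and $\Gamma_1\le\Gamma_2$. If $A$ is the party of mode $1$ and $B=S\setminus A$, then $\Gamma_j\ge\Gamma_1$ in $A$ and $\Gamma_j\ge\Gamma_2$ in $B$.

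\section{The quadratic Hamiltonian and the amplitude damping}

Let $H=\frac12r^Thr$ with $h$ real and symmetric. This covers every complex amplifier matrix, together with all detunings and beam splitters. With $\Gamma=\bigoplus_j\Gamma_jI_2$, $D=\bigoplus_jD_jI_2$ and $K=\Omega h-\Gamma/2$, we have
\begin{equation}
\frac{dV}{dt}=KV+VK^T+D,\qquad KJ+JK^T=-\Gamma J,\qquad \tr K=-\Gt . \label{lyap}
\end{equation}
Let $e_j$ be the vector with entries $(1,-i)/\sqrt2$ in mode $j$ and zero elsewhere. Then $a_j=e_j^\dagger r$, $Je_j=e_j$, and $e_je_j^\dagger$ is the $j$th block of $(I+J)/2$. For real $s$ with $V+sJ>0$, define
\[
\kappa_j(s)=e_j^\dagger(V+sJ)^{-1}e_j,\qquad \kappa_j=\kappa_j(1).
\]
Complex conjugation changes $J$ to $-J$. By (\ref{lyap}), $V+sJ$ obeys the same equation as $V$, with $D+s\Gamma J$ in place of $D$. Hence
\begin{align}
\frac{d}{dt}\ln\det(V+sJ)&=\tr[(V+sJ)^{-1}(D+s\Gamma J)]-2\Gt\nonumber\\
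&=\sum_j\Gamma_j[(\theta_j+s)\kappa_j(s)+(\theta_j-s)\kappa_j(-s)]-2\Gt . \label{sum}
\end{align}
The Hamiltonian has dropped out. For a stationary state, the expansion of (\ref{sum}) in $s$ gives trace conditions of the type found in \cite{Rudnicki}.

Now take symmetric noise, $\theta_j=\theta>1$, and choose $s=\sqrt\theta$. Suppose $V+\sqrt\theta J>0$. Every eigenvalue $\mu$ of $M=V^{-1/2}JV^{-1/2}$ then has $\theta\mu^2<1$, and
\[
\frac{\theta+s}{1+s\mu}+\frac{\theta-s}{1-s\mu}=\frac{2\theta(1-\mu)}{1-\theta\mu^2}\ge\frac{2\theta}{1+\mu}.
\]
Since $(V+sJ)^{-1}=V^{-1/2}(I+sM)^{-1}V^{-1/2}$, it follows that
\begin{equation}
\theta\sum_j\Gamma_j\kappa_j\le\Gt+\frac12\frac{d}{dt}\ln\det(V+\sqrt\theta J). \label{key}
\end{equation}

We next relate the $\kappa_j$ to separability. For $W>0$ and any $F$ with independent columns,
\begin{equation}
W^{-1}\ge F(F^\dagger WF)^{-1}F^\dagger, \label{comp}
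\end{equation}
because the right side, multiplied by $W^{1/2}$ on both sides, is a projector. Let $v_1\le v_2$ be the two smallest eigenvalues of $V_S$, with real orthonormal eigenvectors $\xi,\zeta$. Denote $v=\sqrt{v_1v_2}$ and $w=\xi^T\Omega\zeta$. Taking $F=(\xi,\zeta)$ in (\ref{comp}) gives
\begin{equation}
\sum_{j\in S}\kappa_j(s)\ge\frac{v_1+v_2-2sw^2}{2(v_1v_2-s^2w^2)}\ge\frac{v-sw^2}{v^2-s^2w^2}. \label{two}
\end{equation}

The condition $v\ge1$ implies that $V$ is separable. For two parties this is known \cite{Wolf,Lami}, and the general case is short. If $v_1\ge1$, then $V_S\ge I$. Otherwise let $\xi_j$ be a unit vector in mode $j$ parallel to the part of $\xi$ in that mode. Since $1/v_2\le v_1$,
\[
V_S^{-1}\le v_1I+(v_1^{-1}-v_1)\xi\xi^T\le\bigoplus_{j\in S}\big[v_1I_2+(v_1^{-1}-v_1)\xi_j\xi_j^T\big].
\]
Each block is positive with determinant $1$, so its inverse is the CM of a pure one-mode state.

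Suppose now that
\begin{equation}
V+J>0,\qquad \sum_j\Gamma_j\kappa_j\le\frac12(\Gamma_1+\Gamma_2). \label{crit}
\end{equation}
Let $\kappa_A,\kappa_B$ be the sums of $\kappa_j$ over $A$ and $B$. Then
\[
\Gamma_1(\kappa_A+\kappa_B-1)+(\Gamma_2-\Gamma_1)\Big(\kappa_B-\frac12\Big)\le0,
\]
so either $\kappa_A+\kappa_B\le1$ or $\kappa_B<\frac12$. In the first case (\ref{two}) at $s=1$ gives $v\ge1$. In the second case put $\Pi=2\sum_{j\in B}e_je_j^\dagger$. The positive semidefinite matrix $(V+J)^{-1/2}\Pi(V+J)^{-1/2}$ has trace less than $1$, so $V+J>\Pi$. Restricted to $S$, this reads
\[
\left[\begin{array}{cc}V_A+J_A&C\\ C^T&V_B-I\end{array}\right]>0,\qquad\text{where }
V_S=\left[\begin{array}{cc}V_A&C\\ C^T&V_B\end{array}\right].
\]
The real matrix $\sigma=V_A-C(V_B-I)^{-1}C^T$ therefore satisfies $\sigma+J_A>0$ and $V_S\ge\sigma\oplus I$. In both cases, \emph{condition (\ref{crit}) implies that $V$ is separable.}

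\section{The multi-mode amplifier}

In this section all baths have the noise $\overline n$, and $\theta=2\overline n+1$. As in \cite{Chen}, the amplification is called weak if all eigenvalues of $K$ have negative real parts. The final state is then Gaussian, and by (\ref{lyap}) its CM satisfies
\begin{equation}
V+sJ=\int_0^\infty e^{Kt}\,\Gamma(\theta I+sJ)\,e^{K^Tt}\,dt . \label{final}
\end{equation}
Denote
\[
\theta_c=\frac{2\Gt}{\Gamma_1+\Gamma_2}\ge2 .
\]
At $\theta=\theta_c$, (\ref{final}) shows that $V+\sqrt\theta J>0$, and (\ref{key}) becomes (\ref{crit}). As $V$ is proportional to $\theta$, we conclude that for every $\theta$ and every weak amplifier
\begin{equation}
(\theta_c/\theta)\,V\ \text{ is separable}. \label{main}
\end{equation}

For two parties, let $\widetilde\nu$ be the smallest symplectic eigenvalue of the partial transpose, that is, the largest number with $V_S\ge\widetilde\nu\,[J_A\oplus(-J_B)]$. Then (\ref{main}) gives $\widetilde\nu\ge\theta/\theta_c$. Testing the definition on the vector with entries $(1,-i,-1,-i)$ in modes $1,2$ gives
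\begin{equation}
\widetilde\nu\le\Delta\equiv\frac12[\Var(x_1-x_2)+\Var(p_1+p_2)] . \label{epr}
\end{equation}
Modes $1$ and $2$ are entangled if $\Delta<1$ \cite{Duan,Simon}. In Appendix A we construct weak amplifiers for which both variances in (\ref{epr}) tend to
\begin{equation}
\frac1\lambda\equiv\frac{D_1+D_2}{2\Gt}. \label{lam}
\end{equation}
For symmetric noise this is $\theta/\theta_c$, so the two bounds meet.

Thus \emph{a weak amplifier whose final state is not fully separable among the parties exists if and only if}
\begin{equation}
\overline n<\frac{\Gt}{\Gamma_1+\Gamma_2}-\frac12 . \label{thr}
\end{equation}
When (\ref{thr}) fails, bound entanglement is excluded as well. For two parties, $\inf_H\widetilde\nu=\theta/\theta_c$. If one of them is a single mode, the logarithmic negativity is $E_N=\max\{0,-\ln\widetilde\nu\}$ \cite{Vidal,Serafini}, so that \emph{over all weak amplifiers}
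\begin{equation}
\sup_HE_N=\max\Big\{0,\ \ln\frac{2\Gt}{(2\overline n+1)(\Gamma_1+\Gamma_2)}\Big\}. \label{neg}
\end{equation}
Both results remain true if the baths of modes other than $1,2$ are hotter, since $V$ increases with $D$ while (\ref{lam}) is unchanged.

For $N=2$ the threshold is $\overline n=\frac12$, and (\ref{neg}) is $\ln2$ at zero temperature. This proves the observation of \cite{Chen} and the bound proposed in \cite{Linowski} for all stable quadratic Hamiltonians. Both values are sharp for every ratio $\Gamma_1/\Gamma_2$. By comparison, the criterion of \cite{Chen} shows that the weak inter-mode amplifier tolerates only $\overline n<\Gamma_1\Gamma_2/(\Gamma_1^2+\Gamma_2^2)$, which tends to zero for very unequal rates.

For $N$ equally damped modes the threshold is $\overline n=(N-1)/2$. For $N=3$, $\Gamma_1=\Gamma_2$ and $\overline n=0$, with mode $3$ auxiliary, (\ref{neg}) equals $\ln(2+\Gamma_3/\Gamma_1)$. This is the strong coupling limit found in \cite{Wang}, so no quadratic Hamiltonian improves on that scheme.

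For strong amplification there is no final state. Let $\Lambda$ be the sum of the positive real parts of the $2N$ eigenvalues of $K$, and let $\theta>1$. For any initial state,
\[
V(t)\ge Y(t)\equiv\theta\int_0^te^{Ku}\Gamma e^{K^Tu}du ,
\]
and $Y$ solves (\ref{lyap}). The matrix $Y^{-1}$ decreases to a limit $P\ge0$, and $P^{1/2}YP^{1/2}\le I$. So $P^{1/2}e^{Kt}$ is square integrable. Its entries are exponential polynomials, hence it tends to zero. From (\ref{lyap}),
\[
Y/\theta\pm(J-e^{Kt}Je^{K^Tt})=\int_0^te^{Ku}\Gamma(I\pm J)e^{K^Tu}du\ge0 .
\]
Multiplying by $P^{1/2}$ on both sides and letting $t\to\infty$ gives $\|P^{1/2}JP^{1/2}\|\le1/\theta$.

Since $Y^{-1/2}JY^{-1/2}\to P^{1/2}JP^{1/2}$, we have $Y+\sqrt\theta J>0$ at large $t$, and the $\kappa_j$ computed from $Y$ converge. The spectrum of $Y^{-1/2}JY^{-1/2}$ is symmetric about zero, so $\det(Y+\sqrt\theta J)\le\det Y$. Hadamard's inequality in a Jordan basis of $K$ gives $\ln\det Y\le2\Lambda t+O(\ln t)$. Averaging (\ref{key}) over time, we obtain $\theta\sum_j\Gamma_j\lim_t\kappa_j\le\Gt+\Lambda$. By (\ref{crit}), \emph{if}
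\begin{equation}
\overline n>\frac{\Gt+\Lambda}{\Gamma_1+\Gamma_2}-\frac12 , \label{strong}
\end{equation}
\emph{then every Gaussian initial state is fully separable from some finite time on, and this time does not depend on the initial state.}

The coefficient of $\Lambda$ cannot be reduced. For $N=2$, $\Gamma_1=\Gamma_2$ and $H=i\eta(a_1^\dagger a_2^\dagger-a_1a_2)$ with $2\eta>\Gamma_1$, we have $\Lambda=2\eta-\Gamma_1$, and (\ref{strong}) reads $\overline n>\eta/\Gamma_1$. Here $\Delta\to\theta\Gamma_1/(\Gamma_1+2\eta)$, so entanglement persists for $\overline n<\eta/\Gamma_1$, in agreement with \cite{Chen}.

\section{The nonlinear amplifier}

We now allow an arbitrary Hamiltonian and arbitrary noises $\overline n_j$. Let $\rho=\sum_mq_m|m\rangle\langle m|$ be a stationary state with finite mean photon number. All that we use of stationarity is that the right side of (\ref{master}) has zero expectation in each eigenvector with $q_m>0$. The commutator does not contribute to these expectations \cite{Spectral}. They give the balance equations
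\begin{equation}
\sum_nf_{mn}=\sum_nf_{nm}\quad(q_m>0),\qquad f_{mn}=\sum_L|L_{mn}|^2q_n . \label{bal}
\end{equation}
Double sums run over the pairs with $q_m+q_n>0$. The finite photon number ensures that $\sum_{mn}|L_{mn}|^2(q_m+q_n)<\infty$.

Summing (\ref{bal}) over $m$ shows that $f_{mn}=0$ when $q_m=0$. Also $\sum_{mn}f_{mn}(y_m-y_n)=0$ for every bounded sequence $y$. Take $y_m=\min\{-\ln q_m,R\}$ and let $R\to\infty$. The positive and negative parts of the sum converge monotonically, and the negative part is finite because $q_n\ln(q_m/q_n)\le q_m$. Hence $\sum_{mn}f_{mn}\ln(q_n/q_m)=0$. Adding $\sum_L\langle LL^\dagger-L^\dagger L\rangle=\Gt$, we have
\[
\sum_L\sum_{mn}|L_{mn}|^2\Big(q_n\ln\frac{q_n}{q_m}-q_n+q_m\Big)=\Gt .
\]
By Taylor's formula, the bracket equals
\[
\frac12\int_{-1}^1\frac{(1+s)(q_m-q_n)^2}{(1+s)q_m+(1-s)q_n}\,ds .
\]
For $|s|<1$ define
\begin{equation}
I_j(s)=\sum_{mn}\frac{|(a_j)_{mn}|^2(q_m-q_n)^2}{(1+s)q_m+(1-s)q_n}, \label{fisher}
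\end{equation}
a Fisher information of the kind studied in \cite{Petz}. In the terms with $L\propto a_j^\dagger$ we exchange $m,n$ and reverse $s$. The result is
\begin{equation}
\frac12\sum_j\Gamma_j\int_{-1}^1(\theta_j+s)I_j(s)\,ds=\Gt , \label{sum2}
\end{equation}
which takes the place of (\ref{sum}).

For an operator $Z$, the Cauchy--Schwarz inequality in the eigenbasis of $\rho$ gives
\begin{equation}
|\langle[a_j,Z^\dagger]\rangle|^2\le I_j(s)\,Q(Z),\qquad Q(Z)=(1+s)\langle ZZ^\dagger\rangle+(1-s)\langle Z^\dagger Z\rangle . \label{cr}
\end{equation}
For $Z=u^\dagger(r-\langle r\rangle)$, the commutator is $e_j^\dagger u$ and $Q=u^\dagger(V+sJ)u$. Optimizing over complex $u$ gives $I_j(s)\ge\kappa_j(s)$. For real $u$ we have $I_j(s)\ge|e_j^\dagger u|^2/u^TVu$, and (\ref{sum2}) gives $u^TDu\le2\Gt\,u^TVu$. So \emph{for every Hamiltonian}
\begin{equation}
V\ge\frac{D}{2\Gt}. \label{db}
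\end{equation}
For one mode this is $V\ge\frac12\theta I$. The 3 dB limit, known for the degenerate parametric amplifier \cite{Milburn}, thus cannot be passed with any Hamiltonian nonlinearity.

Suppose next that all modes in $S$ have the same rate $\Gamma_1$ and the same $\theta$, the auxiliary baths being arbitrary. Insert $I_j\ge\kappa_j$ and (\ref{two}) in (\ref{sum2}). The terms odd in $s$ integrate to zero, leaving
\[
\frac{\Gt}{\Gamma_1}\ge\frac12\int_{-1}^1\frac{\theta v-s^2w^2}{v^2-s^2w^2}\,ds .
\]
If $v\le\theta$, the integrand is at least $\theta/v$, so $v\ge\theta/\theta_c$. If $v>\theta$, the same conclusion is trivial. Hence \emph{when the modes of the parties have identical baths, (\ref{main}) holds for every Hamiltonian.} In particular $\inf_H\Delta=\theta/\theta_c$, and the infimum is already approached by quadratic Hamiltonians.

A non-Gaussian state may be entangled although its CM is separable. We therefore also bound the relative entropy of entanglement \cite{Vedral}, $E_R(\rho_{12})=\inf_\tau S(\rho_{12}\|\tau)$, where $\tau$ runs over separable states. From here on $1,2$ are any two modes, and all baths are arbitrary. Appendix B shows that for $j=1,2$
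\begin{equation}
E_R(\rho_{12})\le\frac12\int_{-1}^1\ln[1+2I_j(s)]\,ds . \label{er}
\end{equation}
Denote $\Phi_j=\frac12\int_{-1}^1(1+s/\theta_j)I_j(s)ds$. Equation (\ref{sum2}) says $\sum_jD_j\Phi_j=\Gt$, so $2\Phi_j\le\lambda$ for at least one of $j=1,2$, with $\lambda$ as in (\ref{lam}). Jensen's inequality, applied to $\ln[(1+s/\theta_j)(1+2I_j)]$, bounds the right side of (\ref{er}) by
\[
\ln(1+2\Phi_j)-\frac12\int_0^1\ln(1-s^2/\theta_j^2)\,ds\le\ln(1+\lambda)+1-\ln2 .
\]

For a lower bound we use $E_R(\rho_{12})\ge S(\rho_2)-S(\rho_{12})$ \cite{Plenio} and the Gaussian states of Appendix A. A symplectic eigenvalue $\nu$ contributes $1+\frac12\int_{-1}^1\ln\frac{\nu+s}2\,ds$ to the entropy. This is at most $\ln\nu+1-\ln2$, and at least the R\'enyi-2 entropy $\ln\nu$. The ratio $\det V_{12}/\det V_2$ is the determinant of a Schur complement whose diagonal entries are at most $2\Var(x_1-x_2)$ and $2\Var(p_1+p_2)$. These two bounds tend to $2/\lambda$, so the lower limit of $S(\rho_2)-S(\rho_{12})$ is at least $\ln(\lambda/2)-2(1-\ln2)$.

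Thus, \emph{over all Hamiltonians and their stationary states of finite mean photon number,}
\begin{equation}
\ln\lambda-(2-\ln2)\le\sup E_R(\rho_{12})\le\ln(1+\lambda)+(1-\ln2),\qquad
\lambda=\frac{2\Gt}{\theta_1\Gamma_1+\theta_2\Gamma_2}. \label{ermain}
\end{equation}
In particular, two modes without auxiliary modes have $\lambda\le2$. They never hold more than $1+\ln\frac32$ of stationary entanglement, whatever their Hamiltonian and photon number.

\section{Conclusion}

The stationary entanglement of damped modes is limited by the ratio of the total damping rate to the decoherence rates of the modes to be entangled. For quadratic Hamiltonians and symmetric noise, the critical noise (\ref{thr}) and the largest negativity (\ref{neg}) are exact, for any number of modes and any non-symmetric damping. For strong amplification, adding the growth rate $\Lambda$ to the total damping gives the sufficient condition (\ref{strong}).

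Nonlinear Hamiltonians obey the squeezing limit (\ref{db}). They do not improve the variance $\Delta$ of two modes with identical baths, and by (\ref{ermain}) they add at most a constant to the largest relative entropy of entanglement.

Our construction approaches the optimal values only as the couplings and photon numbers diverge. We have not determined the exact separability border for general unequal temperatures, or the exact value of the supremum in (\ref{ermain}).

\section*{Appendix A: The optimal amplifiers}

In this appendix $\Gamma$ and $D$ are the $N\times N$ diagonal matrices with entries $\Gamma_j$ and $D_j$, and the noises are arbitrary. For a real invertible $X$, the variables $x'=Xx$, $p'=X^{-T}p$ are canonical. Take
\[
H=\frac\omega2\sum_{k=1}^Nk\,(x_k'^2+p_k'^2),\qquad g_k=(X\Gamma X^{-1})_{kk}.
\]
As $\omega\to\infty$, non-degenerate perturbation theory gives the eigenvalues $\mu_\alpha=\mp ik\omega-g_k/2+O(1/\omega)$ of $K$, and the normal modes tend to $(x_k'\pm ip_k')/\sqrt2$. The amplifier is therefore weak at large $\omega$ if all $g_k>0$. In the normal modes the final CM has entries $-D_{\alpha\beta}/(\mu_\alpha+\mu_\beta^*)$, where $D_{\alpha\beta}$ is the transformed diffusion matrix. The off-diagonal entries vanish in the limit. In the primed variables the CM thus tends to $\bigoplus_k\nu_kI_2$, with
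\begin{equation}
\nu_k=\frac{(XDX^T)_{kk}+(X^{-T}DX^{-1})_{kk}}{2g_k}. \label{nu}
\end{equation}
We let $\omega\to\infty$ first, and then a parameter $R\to\infty$ in $X$.

Denote
\[
X_0=\left[\begin{array}{cc}1&-1\\ c&1-c\end{array}\right]\oplus I_{N-2},
\]
so that $(X_0x)_1=x_1-x_2$ and $(X_0^{-T}p)_2=p_1+p_2$. Let $E_k$ be the projector on the $k$th coordinate. We use the fact that a real symmetric traceless matrix has zero diagonal in some orthonormal basis. To see this, choose a unit vector on which its quadratic form vanishes and continue in the orthogonal complement.

When $\Gamma_1=\Gamma_2$, take $c=\frac12$ and $X=U\diag(R,R^{-1},1,\dots,1)X_0$. Here $U$ is orthogonal and $U[\Gamma-\frac12\Gt(E_1+E_2)]U^T$ has zero diagonal. Then $X\Gamma X^{-1}=U\Gamma U^T>0$, so
\[
g_k=\frac12\Gt(U_{k1}^2+U_{k2}^2)>0 .
\]
The numerator of (\ref{nu}) is $R^2(U_{k1}^2+U_{k2}^2)(D_1+D_2)+o(R^2)$, so $\nu_k/R^2\to2/\lambda$ for all $k$. Since $x_1-x_2=R^{-1}\sum_kU_{k1}x_k'$ and $p_1+p_2=R^{-1}\sum_kU_{k2}p_k'$, both variances tend to $1/\lambda$.

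When $\Gamma_1\ne\Gamma_2$, choose the real number $c$ so that $c\Gamma_1+(1-c)\Gamma_2=\frac12\Gt$. Then $(X_0\Gamma X_0^{-1})_{22}=\frac12\Gt$. Deleting the second row and column of $X_0\Gamma X_0^{-1}$ leaves
\[
\Gamma'=\diag\Big(\Gamma_1+\Gamma_2-\frac12\Gt,\Gamma_3,\dots,\Gamma_N\Big),\qquad\tr\Gamma'=\frac12\Gt .
\]
Let $U$ be an orthogonal matrix that fixes the second coordinate and, on the others, brings $\Gamma'-\frac12\Gt E_1$ to zero diagonal. For $k\ne2$ we have $U_{k1}\neq0$, since otherwise the $k$th diagonal entry would be $\sum_{l\ge3}U_{kl}^2\Gamma_l>0$. Take $X=U\diag(R^2,R^{-1},R,\dots,R)X_0$. Then
\[
g_2=\frac12\Gt,\qquad g_k=\frac12\Gt U_{k1}^2>0\quad(k\ne2).
\]
Equation (\ref{nu}) gives $\nu_2/R^2\to2/\lambda$, and $\nu_k/R^4\to2/\lambda$ for $k\ne2$. Since $x_1-x_2=R^{-2}\sum_{k\ne2}U_{k1}x_k'$ and $p_1+p_2=R^{-1}p_2'$, both variances again tend to $1/\lambda$.

\section*{Appendix B: The entropy bound}

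We prove (\ref{er}) for any state $\rho$ of finite mean photon number. The route through a Stam inequality and a de Bruijn identity follows \cite{Konig,Huber}. Here the Stam inequality is needed for each $I_j(s)$ separately. Averaging over local unitaries to bound $E_R$ is an idea used in \cite{Horodecki}.

Write $a=a_j$ and $I(s)=I_j(s)$. Let $\rho_z$ be $\rho$ displaced by $\exp(za^\dagger-z^*a)$. Let $\rho(t)=\mathrm E\rho_z$, where $\mathrm E$ is the average with density $e^{-|z|^2/t}/\pi t$. The state $\rho(1)$ is also obtained by heterodyning mode $j$ and preparing the corresponding coherent state. It is therefore separable between mode $j$ and the rest. By local unitary invariance of $E_R$ and monotonicity of the relative entropy, $E_R(\rho_{12})\le S(\rho_z\|\rho(1))$ for every $z$. Both $\rho$ and $\rho(1)$ have finite entropy, so averaging gives
\begin{equation}
E_R(\rho_{12})\le S(\rho(1))-S(\rho). \label{hol}
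\end{equation}

Inequality (\ref{cr}) is sharp in the sense that $I(s)=\sup_Z|\tr([\rho,a]Z^\dagger)|^2/Q(Z)$ over bounded $Z$. Indeed, one may take $Z_{mn}=a_{mn}(q_m-q_n)/[(1+s)q_m+(1-s)q_n]$ on a growing finite set of pairs. Also $I(s)$ is the same for all $\rho_z$, because a displacement changes only the diagonal elements of $a$ in the eigenbasis.

Fix a bounded $Z$ and put $\psi(z)=\tr\rho_zZ^\dagger$. The operator $[\rho,a]$ is of trace class, and $\partial\psi/\partial z^*=\tr([\rho_z,a]Z^\dagger)$. Integration by parts gives
\[
b\equiv\tr([\rho(t),a]Z^\dagger)=\mathrm E\,\frac{\partial\psi}{\partial z^*}=\frac1t\,\mathrm E(z\psi),\qquad\text{so}\quad\mathrm E|\psi|^2\ge t|b|^2 .
\]
Apply (\ref{cr}) to the state $\rho_z$ and the operator $Z-\psi(z)^*$, and average over $z$. With $Q_t$ evaluated in $\rho(t)$,
\[
|b|^2\le I(s)\,[Q_t(Z)-2\mathrm E|\psi|^2]\le I(s)\,[Q_t(Z)-2t|b|^2].
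\]
Taking the supremum over $Z$, the quantity (\ref{fisher}) for $\rho(t)$ satisfies
\begin{equation}
I(s;t)\le\frac{I(s)}{1+2tI(s)} . \label{stam}
\end{equation}

The curve $\rho(t)$ is continuous in trace norm, and continuously differentiable for $t>0$. It solves $\dot\rho=-[a^\dagger,[a,\rho]]$ in the sense of quadratic forms. In its own eigenbasis, for $q_m>0$,
\[
\langle m|\dot\rho|m\rangle=\sum_n(|a_{mn}|^2+|a_{nm}|^2)(q_n-q_m).
\]
To differentiate the entropy we regularize it. Let $S_\epsilon=\tr\phi_\epsilon(\rho(t))$, with $\phi_\epsilon(q)=-\int_0^q[1+\ln(u+\epsilon)]du$. This function is analytic near $[0,1]$ and vanishes at $0$. Using $\tr\dot\rho=0$,
\begin{align*}
\frac{dS_\epsilon}{dt}&=-\tr[\dot\rho\ln(1+\rho/\epsilon)]=\sum_{mn}|a_{mn}|^2(q_m-q_n)\ln\frac{q_m+\epsilon}{q_n+\epsilon}\\
&\le\sum_{mn}|a_{mn}|^2(q_m-q_n)\ln\frac{q_m}{q_n}=\int_{-1}^1I(s;t)\,ds .
\end{align*}
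Insert (\ref{stam}) and integrate over $0\le t\le1$. As $\epsilon\to0$, $S_\epsilon$ increases to the entropy, and we obtain
\[
S(\rho(1))-S(\rho)\le\frac12\int_{-1}^1\ln[1+2I(s)]\,ds .
\]
Together with (\ref{hol}), this is (\ref{er}).

\end{document}
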